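\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\SDPOPT}{\mathrm{OPT}_{\mathrm{SDP}}}
\newcommand{\TSPOPT}{\mathrm{OPT}_{\mathrm{TSP}}}
\newcommand{\KSDPOPT}{\mathrm{OPT}_{k\text{-}\mathrm{SDP}}}
\newcommand{\CYCOPT}{\mathrm{OPT}_{k\text{-}\mathrm{Cycle}}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\title{A Short Proof That a Semidefinite Relaxation of the Traveling Salesman Problem Has an Unbounded Integrality Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutekunst and Williamson proved that the semidefinite relaxation of the traveling salesman problem due to de Klerk, Pasechnik, and Sotirov has value at most $\pi^2/n$ on an $n$-city instance whose optimal tour costs $2$. We give a short geometric proof of this theorem, with the same instance and the same constant. A unitary change of basis turns the costs into the squared distances between the corners of a regular $n$-gon, and for those costs the tour around the polygon is cheap. Averaging over the symmetries of the instance turns that tour into a feasible solution of equal cost. The proof needs no linear program, no eigenvalue computation, and no formula for the solution. The same argument proves the corresponding theorem for $k$-cycle covers.
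\end{abstract}

\section{Introduction}

In the traveling salesman problem (TSP), we are given cities $[n]=\{1,\dots,n\}$ with symmetric, metric costs $c_{uv}$, and we seek a cheapest Hamiltonian cycle. Lower bounds for this problem usually come from convex relaxations. The best known of these, the subtour elimination linear program, is always within a factor $\frac32$ of the optimum (see Wolsey \cite{Wol80} and Shmoys and Williamson \cite{SW90}).

De Klerk, Pasechnik, and Sotirov \cite{KPS08} proposed a relaxation that is a semidefinite program (SDP), and found that neither it nor the linear program dominates the other. Gutekunst and Williamson \cite{GW18} then showed that this SDP has no constant-factor guarantee. They place half of the cities at each of two points a unit distance apart. Every tour then costs at least $2$, but the SDP has value at most $\pi^2/n$. Their proof diagonalizes a family of block matrices in order to reduce the SDP constraints to a linear program. It then presents a closed-form solution to that program, and verifies it by evaluating several cosine sums with Lagrange's identity. Their later paper \cite{GW22} reuses these coefficients and sums to treat further relaxations. We know of no other published proof.

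We prove the same theorem without these steps. Apart from entrywise nonnegativity, the constraints of the SDP are unaffected by a unitary change of basis that fixes the all-ones vector. One such change of basis takes the $\pm1$ vector describing the two clusters to the vector of $n$-th roots of unity. It thus spreads the cities evenly around a circle, where the obvious tour takes $n$ steps of cost at most $(\pi/n)^2$ each. We carry this tour back and restore nonnegativity by averaging. The semidefinite constraints, which take most of the work in \cite{GW18}, are inherited from the tour.

Section \ref{sec:sdp} states the SDP and checks that tours are feasible. Section \ref{sec:gap} proves the theorem; these two sections use only elementary linear algebra. The rest of the paper is supplementary. Section \ref{sec:cors} identifies the solution that the proof produces, and Section \ref{sec:k} applies the argument to $k$-cycle covers.

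The theorems and instances here are those of Gutekunst and Williamson \cite{GW18}, as is the idea of using a solution with the symmetries of the instance. Our tools also have a history. Relaxing permutation matrices to orthogonal matrices that fix the all-ones vector is the basis of the projected eigenvalue bound of Hadley, Rendl, and Wolkowicz \cite{HRW92}. Group averaging is standard in semidefinite programming (see Gatermann and Parrilo \cite{GP04}). A cycle drawn on a circle is the folklore bad example for spectral and basic semidefinite relaxations of graph bisection. Bisection relaxations are linked to the present SDP through the quadratic assignment problem, by equivalence theorems of de Klerk et al.\ \cite{KPS08} and Sotirov \cite{Sot12}, neither of which we use. Our contribution is to combine the three tools into a direct proof.

\section{The Semidefinite Programming Relaxation}\label{sec:sdp}

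\subsection{Notation and Preliminaries}

Let $n\ge4$ be even and set $d=n/2$. We write $e$ for the all-ones vector, $J=ee^T$, and $I$ for the identity matrix. The conjugate transpose of $A$ is $A^*$. We write $A\ge0$ if the entries of $A$ are real and nonnegative, and $A\succeq0$ if $A$ is Hermitian and positive semidefinite. For Hermitian $A$ and $B$, let $\ip AB=\operatorname{trace}(AB)$. If $B$ is real, this equals $\sum_{u,v}(\re A_{uv})B_{uv}$.

For a cost matrix $C$, the optimal values of the TSP and of the SDP below are $\TSPOPT(C)$ and $\SDPOPT(C)$. The \emph{integrality gap} is the supremum of $\TSPOPT(C)/\SDPOPT(C)$ over symmetric, metric costs. As in \cite{GW18}, distinct cities may be at distance zero.

\subsection{Tours Are Feasible for the SDP}

The SDP of de Klerk et al.\ \cite{KPS08} minimizes $\frac12\ip C{X^{(1)}}$ over real symmetric $n\times n$ matrices $X^{(1)},\dots,X^{(d)}$ satisfying
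\begin{align}
X^{(j)}&\ge0, && j=1,\dots,d,\label{eq:nonneg}\\
\sum_{j=1}^dX^{(j)}&=J-I,\label{eq:sum}\\
I+\sum_{j=1}^d\cos\Big(\frac{2\pi jt}{n}\Big)X^{(j)}&\succeq0, && t=1,\dots,d.\label{eq:psd}
\end{align}
Let $A_j$ be the $0$--$1$ matrix whose $(u,v)$ entry is $1$ when $u-v\equiv\pm j\pmod n$, that is, when $u$ and $v$ are $j$ steps apart on the tour $1,2,\dots,n,1$.

\begin{prop}[de Klerk et al.\ \cite{KPS08}]\label{prop:tour}
The matrices $A_1,\dots,A_d$ satisfy \eqref{eq:nonneg}--\eqref{eq:psd}.
\end{prop}

\begin{proof}
Constraints \eqref{eq:nonneg} and \eqref{eq:sum} are immediate. The matrix in \eqref{eq:psd} has $(u,v)$ entry $\cos(2\pi t(u-v)/n)$, so it is the Gram matrix of the planar unit vectors at angles $2\pi tu/n$, $u\in[n]$.
\end{proof}

\section{The Unbounded Integrality Gap}\label{sec:gap}

Split the cities into two groups of size $d$. Let edges inside a group cost $0$ and edges between the groups cost $1$. If $s$ is the vector equal to $1$ on the first group and $-1$ on the second, the cost matrix is
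\[
\hat C=\tfrac12(J-ss^*).
\]
Every tour changes groups at least twice, and twice is enough, so $\TSPOPT(\hat C)=2$.

\begin{thm}[Gutekunst and Williamson \cite{GW18}]\label{thm:main}
\[\SDPOPT(\hat C)\le\frac{\pi^2}{2n}\TSPOPT(\hat C).\]
\end{thm}

Letting $n$ grow gives:

\begin{cor}
The integrality gap of the SDP is unbounded.
\end{cor}

In Section \ref{sec:avg} we show that we may price the tour $1,2,\dots,n,1$ after applying a suitable change of basis to $\hat C$. In Section \ref{sec:polygon} we choose the basis.

\subsection{Finding Solutions to the SDP by Averaging}\label{sec:avg}

\begin{lm}\label{lm:avg}
Partition $[n]$ into groups of equal size, and let $C_{uv}$ be $1$ if $u$ and $v$ lie in different groups and $0$ otherwise. Let $Q$ be a unitary matrix with $Qe=e$, and put $D=QCQ^*$. If
\begin{equation}\label{eq:hyp}
0\le\ip D{A_j}\le\ip J{A_j},\qquad j=1,\dots,d,
\end{equation}
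then the SDP has a feasible solution with $\ip C{X^{(j)}}=\ip D{A_j}$ for every $j$.
\end{lm}

\begin{proof}
Let $\Gamma$ consist of the permutation matrices $P$ with $PCP^*=C$. These permute the groups, and the cities within each group, arbitrarily. Set
\[
X^{(j)}=\frac1{|\Gamma|}\sum_{P\in\Gamma}(QP)^*A_j(QP).
\]
Each $R=QP$ is unitary and fixes $e$. Hence the linear map $A\mapsto R^*AR$ fixes $I$ and $J$ and preserves positive semidefiniteness, and so does the average of these maps. The $X^{(j)}$ therefore inherit \eqref{eq:sum} and \eqref{eq:psd} from Proposition \ref{prop:tour}.

For \eqref{eq:nonneg}, the identities $\ip M{R^*A_jR}=\ip{RMR^*}{A_j}$ and $RCR^*=D$ give
\begin{equation}\label{eq:sums}
\ip I{X^{(j)}}=0,\qquad \ip C{X^{(j)}}=\ip D{A_j},\qquad \ip{J-I-C}{X^{(j)}}=\ip{J-D}{A_j}.
\end{equation}
These are the sums of the diagonal, the intergroup, and the off-diagonal intragroup entries of $X^{(j)}$. All three sums are nonnegative, by \eqref{eq:hyp}. Now $X^{(j)}$ is invariant under conjugation by $\Gamma$, and $\Gamma$ is transitive on the ordered pairs $(u,v)$ of each of the three kinds. So entries of the same kind are equal, and $X^{(j)}$ is real, symmetric, and nonnegative.
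\end{proof}

\subsection{From Two Points to a Regular Polygon}\label{sec:polygon}

\begin{mainthm}
$\SDPOPT(\hat C)\le\frac{\pi^2}{2n}\TSPOPT(\hat C)$.
\end{mainthm}

\begin{proof}
Let $z\in\mathbb C^n$ have entries $z_u=\exp(2\pi u\sqrt{-1}/n)$. Both $s$ and $z$ have length $\sqrt n$ and are orthogonal to $e$, so some unitary $Q$ has $Qe=e$ and $Qs=z$. Then
\[
D=Q\hat CQ^*=\tfrac12(J-zz^*),\qquad\text{so}\qquad \re D_{uv}=\tfrac14|z_u-z_v|^2\in[0,1].
\]
Since $A_j\ge0$, condition \eqref{eq:hyp} holds and Lemma \ref{lm:avg} applies. A chord is shorter than its arc, so
\[
\SDPOPT(\hat C)\le\frac12\ip D{A_1}=\frac14\sum_{u=1}^n|z_{u+1}-z_u|^2\le\frac n4\Big(\frac{2\pi}n\Big)^2=\frac{\pi^2}{2n}\TSPOPT(\hat C).\qedhere
\]
\end{proof}

\section{Corollaries of the Proof}\label{sec:cors}

The proof did not need the entries of $X^{(j)}$, but they can be read off from \eqref{eq:sums}. Wherever $A_j$ has a $1$, we have $\re D_{uv}=\sin^2(\pi j/n)$. For $j<d$ there are $2n$ such positions, so the off-diagonal intragroup entries and the intergroup entries of $X^{(j)}$ are, respectively,
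\[
\frac4{n-2}\cos^2\frac{\pi j}n\qquad\text{and}\qquad\frac4n\sin^2\frac{\pi j}n.
\]
For $j=d$ both values are halved. These are exactly the coefficients chosen in \cite{GW18}, so the argument also explains where that solution comes from. A known fact about the SDP shows that it is optimal.

\begin{cor}
$\SDPOPT(\hat C)=n\sin^2(\pi/n)$. In particular, the constant $\pi^2/2$ in Theorem \ref{thm:main} cannot be lowered.
\end{cor}

\begin{proof}
The solution above has this cost. De Klerk et al.\ \cite[Section 4]{KPS08} prove that every feasible solution satisfies $X^{(1)}e=2e$ and $2I-X^{(1)}+h(J-I)\succeq0$, where $h=2-2\cos(2\pi/n)$. Evaluating this quadratic form at $s$ gives $2n-s^TX^{(1)}s\ge hn$. The cost of the solution is $\frac14(2n-s^TX^{(1)}s)$, which is therefore at least $hn/4=n\sin^2(\pi/n)$.
\end{proof}

\section{The $k$-Cycle Cover Problem}\label{sec:k}

The $k$-cycle cover problem asks for a cheapest way to cover the cities with $k$ disjoint cycles of equal length. Denote its optimal value by $\CYCOPT(C)$. De Klerk, de Oliveira Filho, and Pasechnik \cite{KOP12} relax it by minimizing $\frac12\ip C{X^{(k)}}$ subject to \eqref{eq:nonneg}--\eqref{eq:psd}. Denote that minimum by $\KSDPOPT(C)$.

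Take integers $k\ge2$ and $c\ge1$, and let $n=ck(k+1)$. Split the cities into $k+1$ groups of size $ck$, and let $\hat C_k$ assign cost $1$ between groups and $0$ inside them. Each cycle of a cover has $c(k+1)$ cities, too many to fit in one group, and so costs at least $2$. Thus $\CYCOPT(\hat C_k)\ge2k$. Lemma \ref{lm:avg} yields the second theorem of \cite{GW18}, without the assumption made there that $c$ is even when $k$ is even.

\begin{thm}[Gutekunst and Williamson \cite{GW18}]
\[\KSDPOPT(\hat C_k)\le\frac{\pi^2}n\,\frac k{k+1}\,\CYCOPT(\hat C_k).\]
\end{thm}

\begin{proof}
We have $\hat C_k=J-ck\,\Pi$, where $\Pi$ is the orthogonal projection onto the span $L$ of the indicator vectors of the groups. Let $r_1,\dots,r_k$ be the indicator vectors of the residue classes modulo $k$. Let $y$ agree with $z$ on the multiples of $k$ and vanish elsewhere. The nonzero entries of $y$ are the $(n/k)$-th roots of unity, so $r_1,\dots,r_k,y$ are orthogonal, each with squared length $n/k$. Their span $L'$, like $L$, has dimension $k+1$ and contains $e$. Choose a unitary $Q$ with $Qe=e$ and $QL=L'$. Then
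\[
D=Q\hat C_kQ^*=J-\frac k{k+1}\Big(\sum_{i=1}^kr_ir_i^*+yy^*\Big).
\]
If $k$ does not divide $j$, then $A_j$ joins no two cities in the same residue class, so $\ip D{A_j}=\ip J{A_j}$. If $k$ divides $j$, then each residue class contains a $1/k$ fraction of the pairs joined by $A_j$, so
\[
\ip D{A_j}=\Big(1-\frac k{k+1}\Big(1+\frac1k\cos\frac{2\pi j}n\Big)\Big)\ip J{A_j}=\frac{1-\cos(2\pi j/n)}{k+1}\,\ip J{A_j}.
\]
In both cases \eqref{eq:hyp} holds. Using Lemma \ref{lm:avg}, $\ip J{A_k}=2n$, and $1-\cos x\le x^2/2$, we obtain
\[
\KSDPOPT(\hat C_k)\le\frac12\ip D{A_k}=\frac n{k+1}\Big(1-\cos\frac{2\pi k}n\Big)\le\frac{\pi^2}n\,\frac k{k+1}\cdot2k.\qedhere
\]
\end{proof}

\section{Conclusion and Open Questions}

Both gap theorems of \cite{GW18} have the same cause. Nonnegativity is the only constraint of the SDP that distinguishes a relabeling of the cities from any other unitary map fixing $e$. On instances with equal groups, averaging reduces that constraint to the two inequalities \eqref{eq:hyp} for each $j$.

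The averaging step needs a large symmetry group. It would be interesting to know whether a change of basis can also produce cheap solutions on instances with little symmetry. A natural test is the shortest-path metric of a path, on which Gutekunst and Williamson \cite{GW18} conjectured an asymptotic gap of $\frac32$.

\end{document}
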